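\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\degB}{\deg_{\mathrm{B}}}

\title{Curves of small Belyi degree with large fields of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve over $\bar{\qq}$ of fixed genus $g \geq 1$ which admits a Belyi map of degree at most $d$. A counting argument shows that the degree of the field of moduli of $X$ is at most exponential in $d$. We show that exponential growth does occur in every genus, in particular for $j$-invariants of elliptic curves, and that the curves exhibiting it are Zariski dense in moduli. For elliptic curves, the large degree can be made to come from ramification at any given odd prime $p$. We obtain our curves by deforming Chebyshev polynomials along $p$-adic clusters of roots.
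\end{abstract}

\maketitle

\section{Introduction} \label{sec intro}

Let $X$ be a smooth, projective, connected curve over $\bar{\qq}$. A \emph{Belyi map} on $X$ is a nonconstant morphism $X \to \proj^1$ which is unbranched outside $\{0, 1, \infty\}$. Such a map always exists \cite{Belyi}, and the least possible degree measures the arithmetic complexity of $X$. We study how it compares with the degree of $X$ as a point of the moduli space $\mathcal{M}_g$.

\begin{dfn} \label{dfn Belyi degree}
The \emph{Belyi degree} $\degB(X)$ is the least degree of a Belyi map on $X$. The \emph{field of moduli} $\qq(X)$ is the fixed field of $\{\sigma \in \Gal(\bar{\qq}/\qq) \mid X^\sigma \cong X\}$; in genus $1$ it is $\qq(j(X))$.

We write $N_g(d)$ for the number of isomorphism classes of curves of genus $g$ with $\degB(X) \leq d$, and $M_g(d)$ for the maximum of $[\qq(X) : \qq]$ over these curves.
\end{dfn}

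\begin{rmk} \label{rmk upper bound}
Belyi maps of degree $n$ on curves of genus $g$ correspond to bicolored maps (dessins d'enfants) with $n$ edges on a surface of genus $g$ \cite{LZ}. Bender and Canfield \cite{BC} proved that the number of rooted maps of genus $g$ with $n$ edges is asymptotic to a constant times $n^{5(g-1)/2} 12^n$. Since conjugate curves have the same Belyi degree, for $g \geq 1$ we get
\begin{equation} \label{eq upper bound}
M_g(d) \leq N_g(d) = O_g\big(d^{5(g-1)/2}\, 12^d\big).
\end{equation}
\end{rmk}

This bound uses no information about the Galois action. It leaves open whether the degree of $\qq(X)$, like the Faltings height of $X$, is polynomially bounded in $\degB(X)$ when the genus is fixed. Our main result shows that it is not, and that (\ref{eq upper bound}) is optimal apart from the base of the exponential.

\begin{thm} \label{thm main}
There is an absolute constant $c > 0$ such that for all $g \geq 1$ and $d \geq \max\{48, 8g\}$, we have
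\begin{equation*}
M_g(d) \geq c\, g^{-4}\, 3^{d/24}.
\end{equation*}
In particular, for each fixed $g \geq 1$, both $\log M_g(d)$ and $\log N_g(d)$ have order of magnitude $d$.
\end{thm}

The reason for the large degree is local, as the following result shows.

\begin{thm} \label{thm ramification}
Let $p$ be an odd prime. There is a constant $c_p > 0$ such that, for all sufficiently large $d$, there exist an elliptic curve $X$ with $\degB(X) \leq d$ and a prime of $\qq(j(X))$ above $p$ whose ramification index is at least $\exp(c_p d)$.
\end{thm}

We prove Theorem \ref{thm main} using hyperelliptic curves, but the phenomenon is not confined to any special locus.

\begin{thm} \label{thm density}
For $g \geq 2$, the curves $X$ satisfying $\log\, [\qq(X) : \qq] \geq \degB(X)/(20g)$ are Zariski dense in $\mathcal{M}_g$.
\end{thm}

We do not determine the optimal base of the exponential in Theorem \ref{thm main}, and we do not treat $p = 2$ in Theorem \ref{thm ramification}.

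\subsection{Comparison of Theorem \ref{thm main} with earlier results} \label{sec intro comparison}

Li\c{t}canu \cite{Litcanu} studied the Belyi degree as an analog of a height, and Javanpeykar \cite{Javanpeykar} bounded the Faltings height and other Arakelov invariants by polynomials in it. K\"ock \cite{Kock} gave an explicit upper bound for the degree of the defining field of a Belyi curve. Sijsling and Voight \cite[\S7]{SV} discuss the counting bound for fields of moduli of Belyi maps. They describe its improvement as a subject of ongoing research and report that it is often attained in experiments.

Polynomial lower bounds for $M_g(d)$ are easy to find. For instance, if $\lambda$ is a primitive $n$th root of unity with $n$ prime, then $x^n$ is a Belyi map of degree $2n$ on $y^2 = x(x-1)(x-\lambda)$, and the $j$-invariant has degree at least $(n-1)/6$. We know of no superpolynomial lower bound in the literature for curves of fixed genus. Zapponi \cite{Zapponi}, Wewers \cite{Wewers}, and Kochetkov \cite{Kochetkov} used bad reduction to obtain lower bounds for Galois orbits of certain Belyi \emph{maps}. Such bounds do not by themselves say anything about curves, because many conjugate maps may be defined on one curve. The main point of our argument is to separate the conjugates using the position of only four points of the line.

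We use three ideas from earlier work. The first is to study Belyi polynomials by Hensel lifting and by changing ramification indices in a $p$-adically controlled way, as in \cite[\S\S5--6]{Zapponi}. The changes made there are by multiples of a power of $p$ exceeding the number of points in a fiber, whereas ours are bounded. The second is to write a polynomial as a $p$th power plus a remainder measured by the Gauss valuation. This is a standard tool for $p$-cyclic covers, for which we refer to \cite[\S4.2]{Yelton}. The third is Sinnott's method \cite{Sinnott} of proving non-vanishing modulo $p$ in a cyclotomic tower by inspecting the poles of a rational function. We prove everything that we need from these three methods.

\subsection{Outline of the paper} \label{sec intro outline}

In \S\ref{sec clusters} we write down a Belyi polynomial whose double roots fall into $p$-adic clusters of cardinality $p$. We show that inertia rotates many of these clusters almost independently. In \S\ref{sec deforming} we mark one root in each of these clusters and deform the polynomial so that the multiplicities $(2, \dots, 2)$ in the cluster become $(p+1, 1, \dots, 1)$. We then compute, modulo $p^3$, how the choice of marked roots affects one further cluster. Theorems \ref{thm main} and \ref{thm ramification} are deduced in \S\ref{sec proof of main}, and Theorem \ref{thm density} in \S\ref{sec density}. Appendix \ref{appendix} proves the statement on finite fields which is used in \S\ref{sec clusters}.

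\section{Chebyshev polynomials, clusters, and markings} \label{sec clusters}

Fix an odd prime $p$. Let $K$ be the completion of the maximal unramified extension of $\qq_p$, let $\varphi$ be its Frobenius automorphism, and fix an embedding $\bar{\qq} \subset \bar{K}$. We normalize the valuation $v$ on $\bar{K}$ by $v(p) = 1$ and denote residues in $\bar{\ff}_p$ by a bar. The valuation of a polynomial, or of a tuple of polynomials, is the least valuation of a coefficient.

Let $A \geq 4$ be such that $2A$ is the largest power of $2$ dividing $p^2 - 1$; thus $A = 4$ when $p = 3$. If $r \geq 2$ is a power of $2$, then the largest power of $2$ dividing $p^r - 1$ is $Ar$. Hence a primitive $(Ar)$th root of unity has degree $r$ over $\ff_p$.

We fix a power of two $m \geq 4$, put $k = Am/4$, and fix a primitive $(4k)$th root of unity $\zeta \in K$.

\subsection{The initial identity} \label{sec clusters identity}

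Put $\tau(y) = 2 - y - y^{-1}$. As $k$ is even, there are monic polynomials $Q, H \in \zz[t]$ of degrees $k$ and $k - 1$ with
\begin{equation*}
Q(\tau(y)) = y^k + y^{-k}, \qquad H(\tau(y)) = -\frac{y^k - y^{-k}}{y - y^{-1}}.
\end{equation*}
By squaring, differentiating, and specializing to $y = -1$, we obtain
\begin{equation} \label{eq Chebyshev}
Q^2 - 4 = t(t-4)H^2, \qquad Q' = kH, \qquad Q(4) = 2, \qquad H(4) = k.
\end{equation}
The set $Z \subset K$ of roots of $Q$ consists of the values of $\tau$ at the primitive $(4k)$th roots of unity. By (\ref{eq Chebyshev}), the elements $z$, $z - 4$, $H(z)$, and $Q'(z)$ are units for each $z \in Z$. In particular, the $k$ elements of $Z$ have distinct residues.

Let $S \subseteq Z$ be the orbit of $\tau(\zeta)$ under $\varphi$. The subgroup of $(\zz/4k\zz)^\times$ generated by $p$ has order $m$, and its element of order $2$ is $p^{m/2} = 1 + 2k \neq -1$. Since $\tau(y) = \tau(y')$ only if $y' = y^{\pm 1}$, we have $\#S = m$. When $p = 3$, we have $k = m$ and $S = Z$.

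We now substitute $t = x^p$ and define
\begin{equation*}
B_0 = \prod_{z \in S} (x^p - z), \qquad D_0 = \prod_{z \in Z \smallsetminus S} (x^p - z), \qquad L_0 = x^p - 4, \qquad W_0 = H(x^p),
\end{equation*}
so that we have
\begin{equation} \label{eq initial}
B_0^2 D_0^2 - 4 = x^p L_0 W_0^2.
\end{equation}

\begin{rmk} \label{rmk coprime}
Each of the pairs $(B_0 D_0,\, x^p W_0)$, $(B_0, D_0)$, and $(L_0, W_0)$ is coprime modulo $p$. This follows respectively from (\ref{eq initial}), from the distinctness of the residues $\bar{z}$, and from $H(4) = k$.
\end{rmk}

\subsection{The action of inertia on markings} \label{sec clusters markings}

The $p$ roots of each factor $x^p - z$ share a residue, and we refer to them as a \emph{cluster}.

\begin{dfn} \label{dfn marking}
A \emph{marking} is a tuple $u = (u_z)_{z \in S}$ of elements of $\bar{K}$ with $u_z^p = z$ for all $z \in S$.
\end{dfn}

Let $\omega$ be a primitive $p$th root of unity, let $F$ be the splitting field of $B_0$ over $K(\omega)$, and let $\oo$ be its ring of integers. The group $\Gamma = \Gal(F/K(\omega))$ acts on markings by $\sigma(u_z) = \omega^{n_z(\sigma)} u_z$. The map $\sigma \mapsto (n_z(\sigma))_{z \in S}$ identifies $\Gamma$ with a subspace of $\ff_p^S$.

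\begin{prop} \label{prop Kummer}
We have $\dim \Gamma \geq m - 8Ap$.
\end{prop}

\begin{proof}
By Kummer theory, and because $[K(\omega) : K]$ is prime to $p$, the dimension of $\Gamma$ equals that of the subspace of $K^\times/(K^\times)^p$ spanned by $S$. For a unit $a$ of $K$, let $\delta(a) \in \bar{\ff}_p$ be the residue of $(a^p/\varphi(a) - 1)/p$. Then $\delta$ is a homomorphism to the additive group, so it kills $p$th powers. It therefore suffices to show that the elements $\delta(z)$ for $z \in S$ span an $\ff_p$-space of dimension at least $m - 8Ap$.

Define $C \in \zz[t]$ by $C(\tau(y)) = \tau(y^p)$. We have $C \equiv t^p \pmod{p}$ and $C = t^p - 2p t^{p-1} + \cdots$. Thus $R := (t^p - C)/p$ lies in $\zz[t]$ and has leading term $2t^{p-1}$. Since $\varphi(z) = C(z)$, we get
\begin{equation*}
\delta(z) = \bar{R}(\bar{z})/\bar{z}^p.
\end{equation*}
The function $\bar{R}(t)/t^p$ is nonzero and vanishes at $\infty$, and its only pole is at $t = 0$. Its composition with $\tau(y) = -(y-1)^2/y$ therefore has exactly one pole, at $y = 1$, of order at most $2p$. The elements $\delta(z)$ are the conjugates over $\ff_p$ of the value of this composition at $\bar{\zeta}$, so Theorem \ref{thm span} gives the desired bound.
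\end{proof}

We will see in \S\ref{sec deforming second order} that our curves depend on the marking, to leading order, through sums such as
\begin{equation} \label{eq s}
s(u) = \sum_{z \in S} \frac{z}{(z-4)\, u_z} \in \oo.
\end{equation}

\begin{prop} \label{prop many values}
For any marking $u$, the elements $s(\sigma u)$ with $\sigma \in \Gamma$ represent at least $p^{m - 16Ap}$ distinct classes in $\oo/p\oo$.
\end{prop}

\begin{proof}
We have
\begin{equation*}
s(\sigma u) \equiv s(u) - (\omega - 1) \sum_{z \in S} n_z(\sigma) \frac{z}{(z-4)\, u_z} \pmod{(\omega - 1)^2},
\end{equation*}
and $(\omega - 1)^2$ divides $p$. So the class of $s(\sigma u)$ modulo $p$ determines the residue of the sum on the right. The $p$th power of this residue is $T(\sigma)$, where $T : \ff_p^S \to \bar{\ff}_p$ is the linear map
\begin{equation*}
T\big((n_z)_z\big) = \sum_{z \in S} n_z \frac{\bar{z}^{p-1}}{(\bar{z} - 4)^p}.
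\end{equation*}
Since $\tau(y) - 4 = -(y+1)^2/y$, the function $\tau^{p-1}/(\tau - 4)^p$ has exactly one pole, at $y = -1$, of order $2p$. By Theorem \ref{thm span}, the rank of $T$ is at least $m - 8Ap$, so its kernel has dimension at most $8Ap$. Proposition \ref{prop Kummer} now gives $\dim T(\Gamma) \geq m - 16Ap$.
\end{proof}

\section{The Belyi polynomial attached to a marking} \label{sec deforming}

In this section we fix a marking $u$ and use it to deform the identity (\ref{eq initial}). We establish the necessary estimates in \S\ref{sec deforming powers}, construct the deformation in \S\ref{sec deforming construction}, and compute its effect on $L_0$ in \S\ref{sec deforming second order}.

\subsection{The $p$th power determined by the marked roots} \label{sec deforming powers}

Call $B \in \oo[x]$ \emph{admissible} if it is monic of degree $pm$ and satisfies $B \equiv B_0 \pmod{p^2}$.

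\begin{lemma} \label{lemma estimates}
Let $B$ and $\tilde{B}$ be admissible.
\begin{enumerate}
\item[(a)] For each $z \in S$, the polynomial $B$ has a unique root $u_z(B) \in u_z + p\oo$, and we have
\begin{equation*}
v\big(u_z(B) - u_z(\tilde{B})\big) \geq v(B - \tilde{B}) - 1.
\end{equation*}
\item[(b)] Put $U_B = \prod_{z \in S} (x - u_z(B))$ and $E_B = U_B^p - B$. Then $U_B$ divides $B$, and we have
\begin{equation*}
\deg E_B < pm, \qquad v(E_B) \geq 1, \qquad v(E_B^2 - E_{\tilde{B}}^2) \geq v(B - \tilde{B}) + 1.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
As $p \geq 3$, we have $(u_z + p\xi)^p - z \equiv p^2 u_z^{p-1} \xi \pmod{p^3}$ in $\oo[\xi]$. The other factors of $B_0(u_z + p\xi)$ reduce to nonzero constants, and $p^{-2}(B - B_0)(u_z + p\xi)$ reduces to a constant. So $f_B(\xi) := p^{-2} B(u_z + p\xi)$ lies in $\oo[\xi]$ and its reduction has degree $1$. It therefore has a unique root $\xi_B \in \oo$, and it satisfies $v(f_B(\xi) - f_B(\xi')) = v(\xi - \xi')$ for all $\xi, \xi' \in \oo$. We get
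\begin{equation*}
v(\xi_B - \xi_{\tilde{B}}) = v\big(f_B(\xi_{\tilde{B}})\big) = v\big((f_B - f_{\tilde{B}})(\xi_{\tilde{B}})\big) \geq v(B - \tilde{B}) - 2,
\end{equation*}
which proves (a).

The roots $u_z(B)$ have distinct residues, so $U_B$ divides $B$. The degree bound holds because $U_B^p$ and $B$ are both monic of degree $pm$. By (a), the difference $\Delta = U_B - U_{\tilde{B}}$ satisfies $v(\Delta) \geq v(B - \tilde{B}) - 1 \geq 1$. The binomial theorem then gives
\begin{equation*}
v(U_B^p - U_{\tilde{B}}^p) \geq \min\{1 + v(\Delta),\ p\, v(\Delta)\} \geq v(B - \tilde{B}),
\end{equation*}
and so $v(E_B - E_{\tilde{B}}) \geq v(B - \tilde{B})$. Since $(x - u_z)^p \equiv x^p - z \pmod{p}$, we have $v(E_{B_0}) \geq 1$, and hence $v(E_B) \geq 1$ for every admissible $B$. The last inequality in (b) follows on factoring the difference of squares.
\end{proof}

\subsection{Construction of the deformation} \label{sec deforming construction}

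The remainder $E_B$ enters the following equation only through its square, which is what allows us to solve it by iteration.

\begin{prop} \label{prop deformation}
There is a unique quadruple $(B, D, L, W)$ of monic polynomials in $\oo[x]$ which is congruent to $(B_0, D_0, L_0, W_0)$ modulo $p^2$ and satisfies
\begin{equation} \label{eq deformed}
(B^2 - E_B^2) D^2 - 4 = x^p L W^2.
\end{equation}
\end{prop}

\begin{proof}
Write $(B, D, L, W) = (B_0, D_0, L_0, W_0) + h$. Here $h = (b, e, l, w)$ lies in the $\oo$-module $\mathcal{V}$ of quadruples of polynomials of degrees less than $pm$, $p(k-m)$, $p$, and $p(k-1)$ respectively. Let $\mathcal{P}$ be the $\oo$-module of polynomials of degree less than $2pk$. Both modules are free of rank $2pk$. By (\ref{eq initial}), we have
\begin{equation*}
B^2 D^2 - 4 - x^p L W^2 = \Lambda(h) + \Theta(h),
\end{equation*}
where $\Theta : \mathcal{V} \to \mathcal{P}$ is a polynomial map over $\oo$ having only terms of degree at least $2$, and
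\begin{equation} \label{eq Lambda}
\Lambda(h) = 2 B_0 D_0 (D_0 b + B_0 e) - x^p W_0 (W_0 l + 2 L_0 w).
\end{equation}

We claim that $\Lambda : \mathcal{V} \to \mathcal{P}$ is an isomorphism. It suffices to check injectivity over the residue field, where we may use Remark \ref{rmk coprime}. If $\Lambda(h) = 0$ there, then $x^p W_0$, which has degree $pk$, divides $D_0 b + B_0 e$, which has smaller degree. So both expressions in parentheses in (\ref{eq Lambda}) vanish. It follows that $B_0 \mid b$ and $L_0 \mid l$. This forces $b = l = 0$ and then $e = w = 0$, proving the claim.

Equation (\ref{eq deformed}) now says that $h \in p^2 \mathcal{V}$ is a fixed point of
\begin{equation*}
\Phi(h) := \Lambda^{-1}\big(E_B^2 D^2 - \Theta(h)\big).
\end{equation*}
By Lemma \ref{lemma estimates}(b) and the shape of $\Theta$, we have $\Phi(0) \in p^2 \mathcal{V}$ and
\begin{equation} \label{eq contraction}
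v\big(\Phi(h) - \Phi(\tilde{h})\big) \geq v(h - \tilde{h}) + 1 \qquad \text{for } h, \tilde{h} \in p^2 \mathcal{V}.
\end{equation}
Thus $\Phi$ is a contraction of the complete space $p^2 \mathcal{V}$ and has a unique fixed point.
\end{proof}

For this solution we write $U_u = U_B$ and $L_u = L$, and we define
\begin{equation*}
P_u = \tfrac{1}{4}(B^2 - E_B^2) D^2.
\end{equation*}
Uniqueness shows that
\begin{equation} \label{eq equivariance}
\sigma(L_u) = L_{\sigma u} \qquad \text{for all } \sigma \in \Gamma.
\end{equation}

\begin{cor} \label{cor Belyi}
The polynomial $P_u$ has coefficients in $\bar{\qq}$ and is a Belyi map of degree $2pk$. The set $P_u^{-1}(\{0, 1\})$ has $2pk + 1$ elements. It contains the roots of $x L_u U_u$, and these roots are simple.
\end{cor}

\begin{proof}
Put $U = U_u$ and $V = (2B - U^p)/U$, which is a polynomial by Lemma \ref{lemma estimates}(b). Then $B^2 - E_B^2 = U^p(2B - U^p) = U^{p+1} V$, so that
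\begin{equation*}
4P_u = U^{p+1} V D^2, \qquad 4(P_u - 1) = x^p L W^2.
\end{equation*}
The polynomials $U^p D$ and $x^{p-1} W$ both divide $P_u'$. They are coprime, as they divide $P_u$ and $P_u - 1$ respectively, and their degrees add up to $2pk - 1 = \deg P_u'$. Hence $P_u'$ is a constant multiple of their product, and every finite critical value of $P_u$ is $0$ or $1$. Comparing the order of $P_u'$ with that of $P_u$ or $P_u - 1$ at each root, we find that $UVD$ and $xLW$ are squarefree. Their degrees are $pk$ and $pk + 1$, which gives the assertions about $P_u^{-1}(\{0, 1\})$.

Over $\bar{K}$ there are finitely many Belyi polynomials of a given degree up to affine substitution. Only finitely many of those of degree $2pk$ take the value $1$ at $0$ and have leading coefficient $\frac{1}{4}$. This finite set contains $P_u$ and is stable under all automorphisms of $\bar{K}$, so $P_u$ has algebraic coefficients.
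\end{proof}

\subsection{The polynomial $L_u$ modulo $p^3$} \label{sec deforming second order}

Modulo $p^2$, the polynomial $L_u$ does not depend on $u$. We now show that all of the marked roots appear in the next term. As $(\xi - 1)^p$ is divisible by $p$ in $\zz[\xi]/(\xi^p - 1)$, there is a unique $\gamma = \sum_{i=0}^{p-1} \gamma_i \xi^i \in \zz[\xi]$ with
\begin{equation*}
(\xi - 1)^{2p} \equiv p^2 \gamma(\xi) \pmod{\xi^p - 1}.
\end{equation*}

\begin{prop} \label{prop second order}
We have $\gamma_1 \equiv -2 \pmod{p}$ and
\begin{equation} \label{eq second order}
L_u(x) \equiv x^p - 4 + 2p^2 \sum_{z \in S} \frac{z}{z - 4}\, \gamma(x/u_z) \pmod{p^3}.
\end{equation}
In particular, modulo $p^3$, the constant term of $L_u$ is independent of $u$, and its linear coefficient is $-4p^2 s(u)$.
\end{prop}

\begin{proof}
The polynomial $((\xi - 1)^p - \xi^p + 1)/p$ is congruent to $\sum_{i=1}^{p-1} \xi^i/i$ modulo $p$. Squaring it gives
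\begin{equation*}
\gamma_1 \equiv \sum_{i=2}^{p-1} \frac{1}{i(1-i)} = \sum_{i=2}^{p-1} \Big(\frac{1}{i} - \frac{1}{i-1}\Big) \equiv -2 \pmod{p}.
\end{equation*}

Let $h = (b, e, l, w)$ be the fixed point found above, and put $G = W_0 l + 2L_0 w$, which has degree less than $pk$. By (\ref{eq contraction}) we have $h \equiv \Phi(0) \pmod{p^3}$, that is, $\Lambda(h) \equiv E_{B_0}^2 D_0^2 \pmod{p^3}$. For $z \in Z$, we reduce this modulo $x^p - z$ and get
\begin{equation} \label{eq G}
-z H(z)\, G \equiv E_{B_0}^2 D_0^2 \pmod{(p^3,\ x^p - z)}.
\end{equation}
If $z \notin S$, the right-hand side vanishes, and so $G \equiv 0$. If $z \in S$, then in $\oo[x]/(x^p - z)$ we have
\begin{equation*}
E_{B_0} D_0 = (x - u_z)^p \cdot \Big(D_0 \prod_{z' \in S \smallsetminus \{z\}} (x - u_{z'})^p\Big).
\end{equation*}
In this ring, the square of the first factor is $p^2 z^2 \gamma(x/u_z)$, while the second factor is congruent to $Q'(z)$ modulo $p$. Using $Q' = kH$, we deduce from (\ref{eq G}) that
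\begin{equation} \label{eq G at z}
G \equiv -p^2 k z\, Q'(z)\, \gamma(x/u_z) \pmod{(p^3,\ x^p - z)} \qquad \text{for } z \in S.
\end{equation}

Write $G = \sum_{i=0}^{p-1} x^i G_i(x^p)$ with $\deg G_i < k$, so that the remainder of $G$ modulo $x^p - a$ is $\sum_i G_i(a) x^i$. For $a = 4$, this remainder is $H(4)\, l = kl$. Lagrange interpolation at the points of $Z$ gives
\begin{equation*}
G_i(4) = \sum_{z \in Z} \frac{Q(4)}{(4 - z)\, Q'(z)}\, G_i(z),
\end{equation*}
and all of the denominators here are units. Substituting (\ref{eq G at z}) and $Q(4) = 2$ and dividing by the unit $k$, we obtain (\ref{eq second order}). The last assertion follows from (\ref{eq s}).
\end{proof}

\begin{ex} \label{ex check}
The computations of this section also make sense for $p = 3$, $k = 1$, $Q = t - 2$, and $S = \{2\}$, where they can be checked by hand. If $U = x - a$, then $4P_u' = 6x^2(x - a)^3$. Integrating, we find $a^6 = 40$ and
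\begin{equation*}
L_u = x^3 - \tfrac{18}{5} a x^2 + \tfrac{9}{2} a^2 x - 2a^3.
\end{equation*}
Here $a \equiv u \pmod{3}$ with $u^3 = 2$, so $a^3 \equiv 11 \pmod{27}$. Thus $L_u \equiv x^3 - 9ux^2 - 9u^2 x + 32 \pmod{27}$. This agrees with (\ref{eq second order}), since $\gamma = \xi^2 + \xi - 2$.
\end{ex}

\section{Proof of the main theorem} \label{sec proof of main}

We now combine Propositions \ref{prop many values} and \ref{prop second order}. We first check that the sum $s(u)$ is nearly an invariant of the configuration of roots of $L_u$.

\begin{lemma} \label{lemma affine}
Let $u$ and $u'$ be markings, and suppose that an affine transformation over $\bar{K}$ carries the roots of $L_u$ to those of $L_{u'}$. Then $s(u') \equiv \omega^i s(u) \pmod{p}$ for some $i$.
\end{lemma}

\begin{proof}
Translate $x$ so that the roots of $L_u$ have sum $0$. As the coefficient of $x^{p-1}$ in $L_u$ lies in $p^2 \oo$, this is a translation by an element of $p\oo$. Since $L_u \equiv x^p - 4 \pmod{p^2}$ and $p \geq 3$, it does not change the linear or constant coefficient modulo $p^3$. Let $\alpha$ and $\beta$ be these two coefficients after the translation, and define $\alpha'$ and $\beta'$ likewise for $u'$.

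The two translated sets of roots differ by a scaling factor $a \in \bar{K}^\times$, so $\alpha' = a^{p-1} \alpha$ and $\beta' = a^p \beta$. By Proposition \ref{prop second order}, the elements $\beta$ and $\beta'$ are units which are congruent modulo $p^3$. Therefore
\begin{equation*}
\sum_{i=0}^{p-1} v(a - \omega^i) = v(a^p - 1) \geq 3.
\end{equation*}
At most one summand exceeds $v(\omega - 1) = \frac{1}{p-1}$, so we have $v(a - \omega^{-i}) \geq 2$ for some $i$. Hence $\alpha' \equiv \omega^i \alpha \pmod{p^3}$. The lemma follows, since $\alpha \equiv -4p^2 s(u)$ and $\alpha' \equiv -4p^2 s(u')$ modulo $p^3$.
\end{proof}

\begin{prop} \label{prop j}
For any marking $u$, there are distinct roots $\theta, \theta', \theta''$ of $L_u$ such that the elliptic curve $X : y^2 = (x - \theta)(x - \theta')(x - \theta'')$ satisfies
\begin{equation*}
\degB(X) \leq 4pk \qquad \text{and} \qquad [K(j(X)) : K] \geq \tfrac{1}{6}\, p^{(m - 16Ap - 1)/(p-2)}.
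\end{equation*}
\end{prop}

\begin{proof}
Let $\theta_0, \dots, \theta_{p-1}$ be the roots of $L_u$, and put $\lambda_i = (\theta_i - \theta_0)/(\theta_1 - \theta_0)$ for $2 \leq i \leq p - 1$. Extend each $\sigma \in \Gamma$ to $\bar{K}$. By (\ref{eq equivariance}), the set $\{0, 1, \sigma\lambda_2, \dots, \sigma\lambda_{p-1}\}$ is affinely equivalent to the set of roots of $L_{\sigma u}$. By Proposition \ref{prop many values} and Lemma \ref{lemma affine}, these sets fall into at least $p^{m - 16Ap - 1}$ affine equivalence classes. Thus
\begin{equation*}
\prod_{i=2}^{p-1} [K(\lambda_i) : K] \geq [K(\lambda_2, \dots, \lambda_{p-1}) : K] \geq p^{m - 16Ap - 1}.
\end{equation*}
Choose $i$ for which the factor on the left is largest, and take $(\theta, \theta', \theta'') = (\theta_0, \theta_1, \theta_i)$. Then $\lambda_i$ is a Legendre parameter of $X$, so it has degree at most $6$ over $K(j(X))$. This proves the second inequality.

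The double cover $x : X \to \proj^1$ is branched only at $\theta, \theta', \theta''$, and $\infty$, which $P_u$ maps into $\{1, \infty\}$. By Corollary \ref{cor Belyi}, the curve $X$ is defined over $\bar{\qq}$ and $P_u \circ x$ is a Belyi map of degree $4pk$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm ramification})]
Let $m$ be the largest power of $2$ with $4pk = pAm \leq d$, so that $m > d/(2pA)$, and let $X$ be given by Proposition \ref{prop j}. The degree $[K(j(X)) : K]$ is the ramification index of the prime of $\qq(j(X))$ determined by our embedding $\bar{\qq} \subset \bar{K}$. So any positive $c_p < \log p/(2pA(p-2))$ has the required property.
\end{proof}

For the rest of this section and in \S\ref{sec density}, we take $p = 3$. Then $k = m$ may be any power of $2$ which is at least $4$, the polynomial $P_u$ has degree $6k$, and $L_u$ is a cubic. Writing $j_u$ for the $j$-invariant of $y^2 = L_u(x)$, we get from Proposition \ref{prop j} that
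\begin{equation} \label{eq degree of j}
[\qq(j_u) : \qq] \geq \tfrac{1}{6}\, 3^{k - 193}.
\end{equation}

\begin{proof}[Proof (of Theorem \ref{thm main})]
Let $k$ be the largest power of $2$ with $12k \leq d$. Then $k \geq 4$ and $k > d/24 \geq g/3$. By Corollary \ref{cor Belyi}, we may choose a set $\mathcal{B} \subseteq P_u^{-1}(\{0, 1\})$ of cardinality $2g + 1$ which contains the roots of $L_u$. The curve
\begin{equation*}
X : y^2 = \prod_{a \in \mathcal{B}} (x - a)
\end{equation*}
has genus $g$ and carries the Belyi map $P_u \circ x$ of degree $12k \leq d$.

Let $J$ be the set of $j$-invariants of the double covers of $\proj^1$ branched at four points of $\mathcal{B} \cup \{\infty\}$. The isomorphism class of $X$ determines $\mathcal{B} \cup \{\infty\}$ up to a M\"obius transformation, so $J$ is stable under $\Gal(\bar{\qq}/\qq(X))$. As $j_u \in J$, we get
\begin{equation*}
[\qq(j_u) : \qq] \leq \tbinom{2g+2}{4}\, [\qq(X) : \qq].
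\end{equation*}
The lower bound now follows from (\ref{eq degree of j}), and the last assertion of the theorem follows on combining it with (\ref{eq upper bound}).
\end{proof}

\section{Zariski density in the moduli space} \label{sec density}

To leave the hyperelliptic locus, we use covers whose branch points include roots of $U_u$. These $k$ roots have distinct residues, which allows us to avoid any given hypersurface.

Fix $g \geq 2$ and put $n = 3g - 3$. Let $\mathcal{U} \subset \mathbb{A}^n$ be the open set of points $t$ for which $0, 1, t_1, \dots, t_n$ are distinct. Let $\mathcal{H}$ be the coarse Hurwitz space of connected covers of $\proj^1$ of degree $g$ which are totally ramified over $\infty$, simply branched over $0, 1, t_1, \dots, t_n$ for some $t \in \mathcal{U}$, and unbranched elsewhere. These covers have genus $g$. We have morphisms $\beta : \mathcal{H} \to \mathcal{U}$ and $\pi : \mathcal{H} \to \mathcal{M}_g$, and $\beta$ is finite and surjective on each component of $\mathcal{H}$ (see \cite{RW}). We recall the following classical fact.

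\begin{lemma} \label{lemma dominant}
Some irreducible component $\mathcal{H}_0$ of $\mathcal{H}$ is generically finite and dominant over $\mathcal{M}_g$.
\end{lemma}

\begin{proof}
Every curve of genus $g$ has a Weierstrass point, and hence a function of some degree $e \leq g$ with a single pole. By the Riemann--Hurwitz formula, this function has $2g + e - 1 \leq 3g - 1$ finite branch points, counted with multiplicity. Covers of degree at most $g$ with fewer than $3g$ branch points in all depend on at most $3g - 4$ parameters. So for a general curve we have $e = g$, and the finite branch points are distinct and simple. Thus $\pi$ is dominant, and the lemma follows since $\dim \mathcal{H} = n = \dim \mathcal{M}_g$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm density})]
Choose a dense open subset $\mathcal{H}_1 \subseteq \mathcal{H}_0$ on which the fibers of $\pi$ have at most $\nu$ points, for some integer $\nu$. Let $F_0$ be a number field over which $\mathcal{H}_1$, $\beta$, and $\pi$ are defined. Given a proper closed subset $Y \subset \mathcal{M}_g$, choose a nonzero polynomial $\Xi \in \bar{\qq}[t_1, \dots, t_n]$ which vanishes on $\mathbb{A}^n \smallsetminus \mathcal{U}$, on $\beta(\mathcal{H}_0 \smallsetminus \mathcal{H}_1)$, and on $\beta(\mathcal{H}_0 \cap \pi^{-1}(Y))$. Scale it so that $v(\Xi) = 0$.

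Take $k > \deg \Xi$ and a marking $u$. The roots of $U_u$ have $k$ distinct residues, so there are roots $a_1, \dots, a_n$ of $U_u$ with $\bar{\Xi}(\bar{a}_1, \dots, \bar{a}_n) \neq 0$. The invariant $j_u$ lies in the field generated by the three ratios $a_1/\theta$, where $\theta$ runs over the roots of $L_u$. We may therefore choose a root $\theta$ with
\begin{equation} \label{eq cube root}
[\qq(a_1/\theta) : \qq] \geq [\qq(j_u) : \qq]^{1/3}.
\end{equation}
Since $L_u \equiv (x - 1)^3 \pmod{3}$, we have $\bar{\theta} = 1$. So the point $t = (a_1/\theta, \dots, a_n/\theta)$ satisfies $\Xi(t) \neq 0$.

Let $f : X \to \proj^1$ be the cover given by a point of $\mathcal{H}_0$ above $t$. By the choice of $\Xi$, this point lies in $\mathcal{H}_1$, and $X$ does not lie in $Y$. The branch points of $\theta f$ are $\infty, 0, \theta, a_1, \dots, a_n$, so Corollary \ref{cor Belyi} shows that $P_u \circ (\theta f)$ is a Belyi map. Hence $\degB(X) \leq 6gk$.

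On the other hand, our point of $\mathcal{H}_1$ has at most $\nu$ conjugates over the compositum of $F_0$ and $\qq(X)$, and therefore so does $t$. This gives
\begin{equation*}
[\qq(a_1/\theta) : \qq] \leq \nu\, [F_0 : \qq]\, [\qq(X) : \qq].
\end{equation*}
By (\ref{eq degree of j}) and (\ref{eq cube root}), we get $\log\, [\qq(X) : \qq] \geq \frac{k}{3} \log 3 - O_g(1)$. For large $k$, this exceeds $\frac{3}{10} k \geq \degB(X)/(20g)$. We have thus found a curve outside $Y$ with the required property.
\end{proof}

\appendix

\section{Spans of conjugates in a cyclotomic tower of finite fields} \label{appendix}

Here we prove the result used in Propositions \ref{prop Kummer} and \ref{prop many values}, following the method of \cite{Sinnott}. We keep the notation $p$, $A$, and $m$ of \S\ref{sec clusters}.

\begin{thm} \label{thm span}
Let $\psi \in \ff_p(y)$ have exactly one pole on $\proj^1$, located at $1$ or $-1$ and of order $n$. Let $\zeta \in \bar{\ff}_p$ be a primitive $(Am)$th root of unity. Then the conjugates of $\psi(\zeta)$ over $\ff_p$ span an $\ff_p$-vector space of dimension at least $m - 4An$.
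\end{thm}

\begin{proof}
For each power of two $r$ with $2 \leq r \leq m$, put $\zeta_r = \zeta^{m/r}$. It has order $Ar$ and generates the field $\kappa_r$ with $p^r$ elements. For $r \geq 4$, the nontrivial automorphism of $\kappa_r/\kappa_{r/2}$ sends $\zeta_r$ to $-\zeta_r$. We may write $\psi(y) + \psi(-y) = \tilde{\psi}(y^2)$, and then $\tilde{\psi} \in \ff_p(y)$ has exactly one pole, at $1$, of order $n$. By descending induction on $r$, it follows that
\begin{equation} \label{eq trace}
\mathrm{Tr}_{\kappa_m/\kappa_r}\big(\psi(\zeta)\big) = \psi_r(\zeta_r)
\end{equation}
for some $\psi_r$ satisfying the same hypothesis as $\psi$.

We view $\kappa_m$ as an $\ff_p[T]$-module, with $T$ acting as the $p$th power map. The dimension in question is the degree of the monic generator $\mu(T)$ of the annihilator of $\psi(\zeta)$, and $\mu$ divides $T^m - 1$. We claim that $T^{r/2} + 1$ divides $\mu$ for every power of two $r$ with $4An < r \leq m$. These polynomials are pairwise coprime, and the sum of their degrees is at least $m - 4An$, so the claim implies the theorem.

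Fix such an $r$, and put $Y = T^{r/(2A)}$, noting that $r/(2A)$ is an even integer. The polynomial $Y^A + 1 = T^{r/2} + 1$ is a product of distinct quadratics $q(Y)$ over $\ff_p$, because a primitive $(2A)$th root of unity has degree $2$. Each $q(Y)$ is irreducible as a polynomial in $T$, because a primitive $r$th root of unity has degree $r/A$. Suppose that one of them does not divide $\mu$. Then $\psi(\zeta)$ is killed by
\begin{equation*}
\frac{T^m - 1}{q(Y)} = \frac{Y^{2A} - 1}{q(Y)} \cdot \frac{T^m - 1}{T^r - 1}.
\end{equation*}
The second factor acts as the trace to $\kappa_r$. Write the first as $\sum_{i=0}^{2A-2} c_i Y^i$, where $c_i \in \ff_p$ and $c_0 \neq 0$.

The largest power of $2$ dividing $p^{r/(2A)} - 1$ is $r/2$. So $Y$ sends $\zeta_r$ to $\eta \zeta_r$, where $\eta$ is a primitive $(2A)$th root of unity. Moreover, $Y$ fixes $\eta$, which lies in $\kappa_2$. By (\ref{eq trace}), the element $\zeta_r$ is therefore a zero of
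\begin{equation*}
\Psi(y) := \sum_{i=0}^{2A-2} c_i\, \psi_r(\eta^i y) \in \kappa_2(y).
\end{equation*}
The poles of the functions $\psi_r(\eta^i y)$ are pairwise distinct and $c_0 \neq 0$, so $\Psi$ is nonconstant, and its degree is less than $2An$. Thus $\zeta_r$ has degree less than $2An$ over $\kappa_2$. But this degree is $r/2 > 2An$, and this contradiction proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Belyi} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem{BC} E.~A. Bender and E.~R. Canfield, \emph{The asymptotic number of rooted maps on a surface}, J. Combin. Theory Ser. A \textbf{43} (1986), 244--257.

\bibitem{Javanpeykar} A. Javanpeykar, \emph{Polynomial bounds for Arakelov invariants of Belyi curves}, with an appendix by P. Bruin, Algebra Number Theory \textbf{8} (2014), 89--140.

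\bibitem{Kochetkov} Yu. Kochetkov, \emph{On arithmetic of plane trees}, arXiv:1711.03393.

\bibitem{Kock} B. K\"ock, \emph{Belyi's theorem revisited}, Beitr\"age Algebra Geom. \textbf{45} (2004), 253--265.

\bibitem{LZ} S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem{Litcanu} R. Li\c{t}canu, \emph{Propri\'et\'es du degr\'e des morphismes de Belyi}, Monatsh. Math. \textbf{142} (2004), 327--340.

\bibitem{RW} M. Romagny and S. Wewers, \emph{Hurwitz spaces}, in Groupes de Galois arithm\'etiques et diff\'erentiels, S\'emin. Congr. \textbf{13}, Soc. Math. France, 2006, 313--341.

\bibitem{SV} J. Sijsling and J. Voight, \emph{On computing Belyi maps}, Publ. Math. Besan\c{c}on (2014), no.~1, 73--131.

\bibitem{Sinnott} W. Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque \textbf{147--148} (1987), 209--224.

\bibitem{Wewers} S. Wewers, \emph{Three point covers with bad reduction}, J. Amer. Math. Soc. \textbf{16} (2003), 991--1032.

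\bibitem{Yelton} J. Yelton, \emph{A cluster criterion for potential degeneracy of superelliptic curves}, arXiv:2508.15974.

\bibitem{Zapponi} L. Zapponi, \emph{Galois action on diameter four trees}, arXiv:math/0108031.

\end{thebibliography}

\end{document}
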